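\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cEi}{\mathcal{E}^{-1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Comparison of models for compact Lie groups]{Rational equivariant
stable homotopy: comparison of models for all compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
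For an arbitrary compact Lie group we compare the categories obtained by
sorting the closed subgroups into classes and gluing modules along the
Localization Theorem, and we determine exactly when the comparison functors
are equivalences. Sorting by dimension always works, with or without a product
condition. Sorting by identity component works only in rank at most~$1$. For
tori of higher rank this corrects Greenlees's comparison theorem, and we
identify the missing condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Background}

Greenlees has conjectured that, for each compact Lie group $G$, rational
$G$-spectra are modelled by differential graded objects in an abelian category.
An object of this category should consist of a module for each closed subgroup,
with gluing data recording the Localization Theorem and the way subgroups
approximate one another. To write down the gluing data one sorts the subgroups
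into classes. This paper determines, for every $G$, how the result depends on
the sorting.

\subsection{History}

Let $G$ be a torus. The category $\cA_c^p(G)$ of \cite{tnq1,tnq2} sorts
subgroups by identity component, and consists of modules over a diagram of
rings indexed by pairs of connected subgroups. The homotopy theory of
\cite{GS} leads instead to a category $\cA_d^f(G)$ which sorts by dimension.
Its objects are modules over a punctured cube of rings, subject to a product
condition. The main result of \cite[Section 10]{AGs} states that these two
categories, a flag version $\cA_c^f(G)$, and a version $\cA_a^p(G)$ indexed by
all subgroups are equivalent.

Beyond tori, abelian models have been constructed for the toral part of any
group \cite{toral}, for one-dimensional blocks \cite{onedim}, for blocks with
finite Weyl groups \cite{Weyl}, and for particular groups such as $U(2)$
\cite{U2}. The paper \cite{Weyl} compares sheaves on a scattered Stone space
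with cocartesian modules over a punctured cube. Other close precedents for our
positive results are the adelic descent theorem of Groechenig \cite{Gro} for
perfect complexes, and the homotopical adelic models of Balchin and Greenlees
\cite{BG}. The latter assume a Noetherian Balmer spectrum, which already
excludes $O(2)$.

\subsection{Going further}

We improve the comparison of \cite{AGs} in three ways. The group is an
arbitrary compact Lie group. The sorting is arbitrary, and our conditions on it
are necessary and sufficient. Finally, the product condition can be replaced by
ordinary extension of scalars, which makes the equivalences symmetric monoidal
for the termwise tensor product.

The necessity statement affects tori as well: \emph{the equivalence between
$\cA_d^f(G)$ and $\cA_c^p(G)$ asserted in \cite{AGs} fails in every rank
$\geq 2$}. The counterexample is elementary. It occupies
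Subsections~\ref{ss:uniform} and~\ref{ss:counter}, which can be read first.

Our definitions build on Greenlees's. Localized products and continuity
structures come from \cite[Section 7]{AGs}, and the use of centralizers for
non-abelian groups follows the pattern of \cite{toral}. A paper of his on an
abelian model for general $G$ is listed in the bibliography of \cite{spaces};
we have not seen it. Like \cite{AGs}, the present paper is algebraic. We show
that $G$-manifolds give objects of our category, but we do not prove a Quillen
equivalence with $G$-spectra.

\subsection{Precise statements}

In Section~\ref{s:cts} we define an abelian category $\cA(G)$ without sorting
the subgroups at all. An \emph{indexing} is any function $\pi$ on the set of
conjugacy classes of closed subgroups. It determines a diagram $\RR_\pi$ of
commutative rings and two functors
$$\Phi_\pi:\cA(G)\lra \mbox{$qce$-$\RR_\pi$-modules},\qquad
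\Psi_\pi:\cA(G)\lra \mbox{$\pi$-cts-$qce$-modules}.$$
The first target consists of the $\RR_\pi$-modules in which all structure maps
are extensions of scalars. In the second, continuity is imposed on one fibre of
$\pi$ at a time; this is the form of the product ($pqce$) model given by
\cite[Corollary 7.16]{AGs}.

Call a subgroup \emph{critical} if it is not a limit of proper subgroups of
itself having infinite centre. In a torus, the critical subgroups are those of
dimension at most $1$.

\begin{thm}\label{t:main}
Let $G$ be a compact Lie group and let $\pi$ be an indexing.
\begin{enumerate}
\item The symmetric monoidal functor $\Phi_\pi$ is an equivalence if and only
if $\pi$ takes finitely many values on critical subgroups.
\item The functor $\Psi_\pi$ is an equivalence if and only if $\pi$ takes
finitely many values.
\end{enumerate}
\end{thm}

Thus indexing by dimension works for every $G$, in both forms. Indexing by the
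conjugacy class of the identity component works, in either form, exactly when
$G$ has rank at most $1$. Indeed, circles are critical, and in rank $\geq2$ they
fall into infinitely many conjugacy classes.

For the particular categories of \cite{AGs} we prove the following. Uniformity
is a condition on denominators, given in Definition~\ref{d:uniform}.

\begin{thm}\label{t:torus}
Let $G$ be a torus of rank $r$.
\begin{enumerate}
\item There is an equivalence $\cA(G)\simeq\cA_d^f(G)$. The comparison functor
$\cA_d^f(G)\to\cA_c^f(G)\simeq\cA_c^p(G)$ is fully faithful, and its essential
image consists of the uniform modules.
\item Every object of $\cA_c^p(G)$ is uniform if and only if $r\leq1$.
\item If $r\geq2$, no equivalence between $\cA_c^p(G)$ and $\cA_d^f(G)$
preserves the unit, and the unit is not small in the derived category of
$\cA_c^p(G)$.
\end{enumerate}
\end{thm}

The chain of Quillen equivalences in \cite[Section 1]{GS} ends by passing from
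$pqce$-modules to $\cA_c^p(G)$. Since the sphere spectrum is small, for $r\geq2$
that last step should end in the uniform modules. Our example raises no
objection to the earlier steps. The definition of $\cA_a^p(G)$ also needs
adjustment (Remark~\ref{r:a}).

\subsection{The plan}

Sections~\ref{s:sub} and~\ref{s:cts} introduce the rings and modules.
Section~\ref{s:aff} shows how to recover a module over a product of rings from
its localizations. Sections~\ref{s:suff} and~\ref{s:nec} prove the two
directions of Theorem~\ref{t:main}, and Section~\ref{s:tori} treats tori.

Subgroups are closed, cohomology is rational, and modules and products are
graded. The letters $V,V'$ denote finite dimensional unitary representations of
$G$, and `for large $V$' means for all $V$ containing some fixed representation.

\section{Subgroups and Euler classes}\label{s:sub}

For a subgroup $K$ we write $K^e$, $Z_K$ and $C_K$ for the identity components
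of $K$, of its centre, and of its centralizer in $G$. We put $z(K)=\dim Z_K$ and
$K^a=a^{-1}Ka$.

\subsection{Close subgroups}

Let $X_G$ be the space of conjugacy classes of subgroups, topologized by the
Hausdorff metric. It is compact, metrizable and totally disconnected. By the
Montgomery--Zippin theorem, the classes subconjugate to a given subgroup form an
open and closed subset. See \cite{MZ}, \cite[IV.3]{tD} and \cite{BBG}.

We say that $L$ is \emph{$V$-close} to $K$ if $L\subseteq K$ and $V^L=V^K$, and
we write $U_V(K)\subseteq X_G$ for the set of classes of such $L$.

\begin{lemma}\label{l:close}
The sets $U_V(K)$ are open and closed, and form a neighbourhood basis at $K$.
The same holds for the corresponding subsets of $X_H$, for any $H\supseteq K$.
For large $V$, every $L$ which is $V$-close to $K$ satisfies
$$C_L=C_K,\qquad (G/K)^L=(G/K)^K,\qquad LK^e=K.$$
\end{lemma}

\begin{proof}
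The function $L\mapsto\dim V^L$ is continuous, being the Haar integral of a
character, so the sets are open and closed. Every subgroup is an isotropy group
in some representation, so their intersection is the single point $K$. They
therefore form a basis, by compactness. For the last statement, choose $V$ to
contain the Lie algebra of $G$ and the orbits $G/K'$ for the finitely many open
subgroups $K'$ of $K$.
\end{proof}

\subsection{The category of subgroups}

A subgroup $L\subseteq K$ is \emph{cotoral} if it is normal with torus quotient,
or equivalently if $LZ_K=K$. Restriction of one-dimensional characters from $K$
to $Z_K$ is a rational isomorphism. The cotoral subgroups are the common kernels
of rationally independent characters $\alpha_1,\ldots,\alpha_i$, and such a
kernel $L$ has $z(L)=z(K)-i$. In particular $K$ has a cotoral subgroup with
finite centre. Replacing each $\alpha_j$ by $\alpha_j^n$ gives cotoral subgroups
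converging to $K$. Hence critical subgroups have $z\leq1$.

\begin{defn}
An inclusion $L\subseteq K$ is \emph{admissible} if $LK^e=K$ and
$C_{LZ_K}=C_K$. It is \emph{$V$-cotoral} if in addition $LZ_K$ is $V$-close to
$K$.
\end{defn}

Cotoral inclusions are $V$-cotoral for all $V$. For fixed $K$ and large $V$, so
are $V$-close inclusions. In a torus, admissible just means cotoral.

\begin{lemma}\label{l:adm}
(i) If $L\subseteq K$ is admissible then $Z_L\subseteq Z_K$, and $C_K$ has
maximal rank in $C_L$. In particular, subgroups with finite centre are critical.

(ii) Admissible inclusions are closed under composition, as are $V$-cotoral
ones.

(iii) Let $J$ be cotoral in $K$, and let $Z_K\subseteq K'\subseteq K$. Then
$J\cap K'$ is cotoral in $K'$ with the same codimension, and $J\cap K'$ tends to
$J$ as $K'$ tends to $K$.
\end{lemma}

\begin{proof}
(i) The torus $Z_L$ centralizes $LZ_K$, so it lies in $C_K\cap K$ and hence in
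$Z_K$. The group $C_K=C_{LZ_K}$ is the centralizer of the torus $Z_K$ in $C_L$.

(ii) If $J\subseteq L\subseteq K$ are admissible then $JZ_K=(JZ_L)Z_K$ by (i).
Now take fixed points in the Lie algebra of $G$, and in $V$.

(iii) We have $K'/(J\cap K')=K/J$, and $J\cap K'$ is the inverse image of
$K'/Z_K$ under the surjection $J\to K/Z_K$.
\end{proof}

\begin{defn}
The category $\Sigma$ has one object for each conjugacy class of subgroups,
given by a chosen representative. A morphism $f:L\to K$ is a double coset
$C_LaK$ with $L^a\subseteq K$ admissible. Morphisms are composed by multiplying
representatives. The \emph{image} $\im f\in X_K$ is the class of $L^a$.
\end{defn}

This is a subcategory of the homotopy orbit category, and
$\Aut(K)=\pi_0(N_G(K)/K)$. For a torus it is the poset $\Sigma_a$ of
\cite{AGs}. We apply adjectives to $f$ when they apply to $L^a\subseteq K$, and
we often identify $L$ with $L^a$. Two morphisms with the same image differ by an
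automorphism of their source.

\begin{lemma}\label{l:mor}
(i) For large $V$ and $L\in U_V(K)$, all morphisms $L\to K$ are $V$-close, and
$\Aut(K)$ permutes them freely and transitively.

(ii) Let $f:L\to K$ be cotoral. For large $V$, the map $g\mapsto fg$ is a
bijection from the $V$-close morphisms into $L$ to the morphisms into $K$ whose
image is $V$-close to $\im f$.
\end{lemma}

\begin{proof}
(i) follows from $(G/K)^L=(G/K)^K$ and $C_L=C_K$. For (ii), if $J^a\subseteq L$
then $aZ_Ka^{-1}\subseteq C_J$. Since $K=Z_KL$, this gives $C_JaK=C_JaL$.
\end{proof}

\subsection{Rings}

For an object $K$ and a morphism $f:L\to K$, put
$$R_K=H^*(B(C_K/Z_K)),\qquad R(f)=H^*(B(C_K/Z_L)).$$
The group $C_K/Z_K$ is a finite cover of the identity component of the Weyl
group of $K$; for a torus $R_K=H^*(BG/K)$ and $R(f)=R_L$. For composable
morphisms $g:J\to L$ and $f:L\to K$, inflation and restriction give maps
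$$R_K\lra R(f)\longleftarrow R_L,\qquad R(f)\lra R(fg)\longleftarrow R(g).$$
These do not depend on representatives, because $K$ centralizes $C_K$ and inner
automorphisms act trivially on cohomology.

\begin{lemma}\label{l:rings}
The ring $R(f)$ is polynomial over $R_K$ on any degree $2$ classes restricting
to a basis of $H^2(B(Z_K/Z_L))$. It is finite free over $R_L$, with
$R(f)\otimes_{R_L}\Q=H^*(C_L/C_K)$. Moreover
$R(f)\otimes_{R_L}R(g)\cong R(fg)$.
\end{lemma}

\begin{proof}
A central torus in a compact connected group is a direct factor up to finite
covers, which gives the first statement. The second is the Leray--Hirsch
theorem for a subgroup of maximal rank. By the first statement, polynomial
generators of $R(g)$ over $R_L$ restrict to polynomial generators of $R(fg)$
over $R(f)$.
\end{proof}

For $V$-cotoral $f:L\to K$, let $e_V(f)\in R(f)$ be the Euler class of
$V^L/V^K$. Then
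\begin{equation}\label{e:mult}
e_{V\oplus V'}(f)=e_V(f)e_{V'}(f),\qquad e_V(fg)=e_V(f)e_V(g).
\end{equation}
We have $e_V(f)=1$ if $f$ is $V$-close. In every case $e_V(f)$ has non-zero
restriction to $Z_K$, since $Z_K$ fixes no non-zero vector of $V^L/V^K$. For
cotoral $f$ we write $\cEi$ for the operation of inverting all the $e_V(f)$.

\section{Continuous modules}\label{s:cts}

\subsection{Localized products}

A \emph{family} $M$ consists of an $R_K$-module $M_K$ for each object $K$ of
$\Sigma$. For $f:L\to K$ we put $f^*M_L=R(f)\otimes_{R_L}M_L$. Define a new
family by
$$(TM)_K=\cEi_K\prod_{f:L\to K}f^*M_L .$$
This notation means the following. An element of degree $n$ is a fraction
$y/e_V$, where $y=(y_f)$ is indexed by the $V$-cotoral morphisms $f:L\to K$, and
$y_f\in f^*M_L$ has degree $n+\deg e_V(f)$. We pass to the direct limit over
$V$ by identifying $y/e_V$ with $(e_{V'}(f)y_f)_f/e_{V\oplus V'}$. The functor
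$T$ is exact and preserves finite products.

By Lemma~\ref{l:rings}, $f^*(TM)_L$ is the module of fractions with numerators
in the modules $(fg)^*M_J$. We may therefore define $\epsilon:T\to1$ and
$\delta:T\to T^2$ by
$$\epsilon(y/e_V)=y_{\mathrm{id}},\qquad
\delta(y/e_V)=\bigl((y_{fg})_g/e_V\bigr)_f\big/e_V .$$
These are well defined by \eqref{e:mult}, and the comonad identities are the
unit and associative laws of $\Sigma$. Multiplication of fractions gives maps
$TM\otimes TM'\to T(M\otimes M')$, and inflation gives $R\to TR$; both are
compatible with $\epsilon$ and $\delta$. Here and below, an unadorned tensor
product of families is taken termwise over $R$.

\begin{defn}
A \emph{continuous module} is a family $M$ with a map $\sigma:M\to TM$ such that
$\epsilon\sigma=1$ and $(T\sigma)\sigma=\delta\sigma$. It is \emph{qce} if, for
each cotoral $f:L\to K$, the $f$-component of $\sigma$ induces an isomorphism
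\begin{equation}\label{e:qce}
\cEi R(f)\otimes_{R_K}M_K\lra\cEi R(f)\otimes_{R_L}M_L .
\end{equation}
We write $\cA(G)$ for the category of continuous $qce$ modules. Its morphisms
are the \emph{continuous} maps, namely those commuting with $\sigma$.
\end{defn}

Kernels, colimits and tensor products of continuous modules are formed
termwise. They preserve the $qce$ condition, as $\cEi R(f)$ is flat over both
$R_K$ and $R_L$. Thus $\cA(G)$ is a symmetric monoidal abelian category with
unit $R$. The components of $\sigma$ at automorphisms give an action of
$\Aut(K)$ on $M_K$.

We write $\Gamma M$ for the graded group of continuous maps $R\to M$, and call
its elements \emph{sections}. For any family $M$, the map $\delta$ makes $TM$
the cofree continuous module on $M$, so that $\Gamma TM=\prod_KM_K$.

\begin{example}
If $G$ is finite then $\cA(G)$ is the product of the categories of graded
$\Q[N_G(K)/K]$-modules. If $G$ is the circle, $\cA(G)$ is the category
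$\cA_a^p(G)$ displayed at the end of \cite[Section 10]{AGs}.
\end{example}

\begin{lemma}\label{l:strict}
Let $M$ be continuous and $x\in M_K$. For large $V$ we may write
$\sigma(x)=y/e_V$ in such a way that $\sigma(y_f)=(y_{fg})_g/e_V$ for every
$V$-cotoral $f$.
\end{lemma}

\begin{proof}
Start with any representative. Coassociativity provides a $V'$ such that the
required equation holds, after multiplication by $e_{V'}(f)$, for all
$(V\oplus V')$-cotoral $f$. By \eqref{e:mult}, the representative with
denominator $e_{V\oplus V'}$ is as required.
\end{proof}

We also need the quotient of $TM$ obtained by keeping only close morphisms:
$$(T^hM)_K=\varinjlim_V\prod_{f:L\to K\ V\text{-close}}M_L .$$
Here we use that $R(f)=R_L$ for sufficiently close $f$. The family $T^hM$
vanishes outside the closure in $X_G$ of the support of $M$.

\begin{lemma}\label{l:triv}
If each $M_L$ is annihilated by the augmentation ideal of $R_L$, then
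$TM=T^hM$, and this family has the same property.
\end{lemma}

\begin{proof}
We have $f^*M_L=H^*(C_L/C_K)\otimes_\Q M_L$. This is annihilated by
$e_V(f)^{\dim G+1}$ unless $f$ is $V$-close.
\end{proof}

\subsection{Examples from geometry}

The following is the usual proof of the Localization Theorem, with attention to
the denominators.

\begin{prop}\label{p:geom}
For a closed $G$-manifold $Y$, the family $h(Y)_K=H^*_{C_K/Z_K}(Y^K)$ is a ring
object of $\cA(G)$.
\end{prop}

\begin{proof}
For $f:L\to K$, flatness identifies restriction in $C_K/Z_L$-equivariant
cohomology with a map
$$r_f:f^*h(Y)_L=H^*_{C_K/Z_L}(Y^L)\lra H^*_{C_K/Z_L}(Y^K)
=R(f)\otimes_{R_K}h(Y)_K .$$
Embed $Y$ in $V$, and let $f$ be $V$-cotoral. The projection $Y^L\to V^L/V^K$
vanishes exactly on $Y^K$, so $e_V(f)$ lifts to the cohomology of
$(Y^L,Y^L\setminus Y^K)$. It therefore annihilates the cohomology of
$(Y^L,Y^K)$, and hence the kernel and cokernel of $r_f$. Since one $V$ serves
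for all $f$, the maps $r_f$ induce an isomorphism on fractions.

Define $\sigma(x)$ to be the unique fraction $y/e_V$ with $r_f(y_f)=e_V(f)x$.
It is multiplicative, counital and $qce$. The elements $r_g(y_{fg})$ and
$e_V(g)y_f$ have the same restriction to $Y^K$, so they agree after
multiplication by $e_V(f)$. This proves coassociativity.
\end{proof}

\begin{lemma}\label{l:sky}
For each critical $L$ there is an object $Q^L$ of $\cA(G)$, supported on the
cotoral subgroups of $L$, with a section $u$ of degree $0$ such that $u_L\neq0$.
\end{lemma}

\begin{proof}
If $z(L)=0$, take $Q^L$ to be $\Q$ at $L$, with trivial action of $\Aut(L)$, and
zero elsewhere. Let $u$ be the augmentation. Lemma~\ref{l:triv} and its proof
show that $Q^L$ is continuous and $qce$, and that $u$ is continuous.

If $z(L)=1$, choose $V$ so that no proper $V$-close subgroup of $L$ contains
$Z_L$. Let $u_H\in H^0((G/L)^H)$ be the characteristic function of the set of
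$aL$ with $H^a$ cotoral in $L$. This set is a union of components, since the
components are $C_H$-orbits. Suppose $J\subseteq H$ is $V$-cotoral and
$H^a\subseteq L$. If $J^a$ is cotoral in $L$ then so is $H^a$. Conversely, if
$H^a$ is cotoral in $L$ then $J^aZ_L$ is $V$-close to $L$ by
Lemma~\ref{l:adm}(ii), and so equals $L$. Thus $u_J$ restricts to $u_H$, and $u$
is an idempotent section of $h(G/L)$. Take $Q^L=u\cdot h(G/L)$.
\end{proof}

\section{Modules over products of rings}\label{s:aff}

A module over an infinite product of rings is not determined by its idempotent
pieces. We show that continuous modules supply exactly the missing information.

\begin{defn}
Let $\cB$ be a commutative algebra in continuous modules. A $\cB$-module $N$ in
continuous modules is \emph{quasi-coherent} if, for each cotoral $f:L\to K$,
the $f$-component of $\sigma$ induces an isomorphism
$$\cEi f^*\cB_L\otimes_{\cB_K}N_K\lra\cEi f^*N_L .$$
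\end{defn}

For example, $\cB\otimes M$ is quasi-coherent for $M$ in $\cA(G)$, and so is
$\cB\otimes_{\Gamma\cB}P$ for any $\Gamma\cB$-module $P$.

\begin{thm}\label{t:aff}
Let $B$ be a family of evenly graded commutative $R_K$-algebras, and let
$\cB=TB$, so that $\Gamma\cB=\prod_KB_K$. Then $\cB\otimes_{\Gamma\cB}(-)$ is a
symmetric monoidal equivalence from $\Gamma\cB$-modules to quasi-coherent
$\cB$-modules, with inverse $\Gamma$. The same holds with $\cB$ replaced by
$\cB\otimes_{\Gamma\cB}A$, for any commutative $\Gamma\cB$-algebra $A$.
\end{thm}

\begin{proof}
The last sentence follows from the rest by passing to modules over an algebra.
The two functors are adjoint, so we must consider the unit and counit.

Write $\LC(X)$ for the ring of locally constant rational functions on a compact
totally disconnected space $X$. Its modules are sheaves on $X$, so injectivity,
surjectivity and membership of a submodule can be tested on stalks. Let $N$ be
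quasi-coherent. Evaluation gives a ring map $\LC(X_G)\to\Gamma\cB$, and we let
$\rho N_K$ be the stalk of $N_K$ at the point $K\in X_G$. Then
$\rho\cB=T^hB$ and $\rho N=\rho\cB\otimes_\cB N$. The structure map of $N$
induces a map
$$\sigma^h:\rho N\lra T^h\rho N.$$
Indeed, if $x\in N_K$ is annihilated by the characteristic function of a
neighbourhood $U$ of $K$, then so are the components of $\sigma(x)$ at
sufficiently close morphisms, and these components vanish in $\rho N_L$ for
$L\in U$. The counit shows that $\sigma^h$ is split injective.

\emph{Step 1: stalks over $X_K$.} For any family $M$, let $\phi\in\LC(X_K)$ act
on $(TM)_K$ by multiplying $y_f$ by $\phi(\im f)$. If $L\subseteq K$ is not
cotoral, choose $V$ with $V^{LZ_K}\neq V^K$. No subgroup of $L$ is then
$V$-cotoral in $K$, so the stalk at $L$ is zero. If $f:L\to K$ is cotoral, the
$f$-component of $\delta$ identifies the stalk at $\im f$ with
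$$\cEi f^*(T^hM)_L .$$
This follows from Lemma~\ref{l:mor}(ii), the finite freeness of $R(f)$, and the
equation $e_V(fg)=e_V(f)$ for $V$-close $g$.

Taking $M=B$ gives a ring map $\LC(X_K)\to\cB_K$, so $N_K$ is also a sheaf on
$X_K$. Its stalks vanish at non-cotoral subgroups. By quasi-coherence, its stalk
at the image of a cotoral $f$ is
$$\cEi f^*\rho\cB_L\otimes_{\cB_K}N_K=\cEi f^*\rho N_L .$$
In particular, $\rho$ detects isomorphisms of quasi-coherent modules.

\emph{Step 2: sections.} Consider the continuous map
$j:N\to TN\to T\rho N$. At $K$ it is $\LC(X_K)$-linear, because the
$f$-component of $\delta(\phi)$ maps to the scalar $\phi(\im f)$ in
$f^*\rho\cB_L$. Since $j$ commutes with $f$-components, Step 1 identifies its
stalk at the image of a cotoral $f$ with $\cEi f^*\sigma^h$. Hence $j$ is
injective.

Call $s\in\prod_K\rho N_K=\Gamma T\rho N$ \emph{locally constant} if
$\sigma^h(s_K)$ is the germ of $s$ at $K$, for every $K$. A section of $N$ gives
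a locally constant $s$. Conversely, suppose $s$ is locally constant. Its value
in $(T\rho N)_K$ has stalk $1\otimes\sigma^h(s_L)$ at the image of each cotoral
$f:L\to K$, so this value lies in $jN_K$. Since $Tj$ is injective, $s$ comes
from a section of $N$. Thus $\Gamma N$ is the module of locally constant
elements.

\emph{Step 3: stalks of $\Gamma N$.} We claim that $s\mapsto s_K$ identifies the
stalk of $\Gamma N$ at $K\in X_G$ with $(\rho N_K)^{\Aut(K)}$. Local constancy
shows that $s_K$ is invariant, and that $s$ vanishes near $K$ if $s_K=0$.

For surjectivity, lift a given invariant element to an invariant $x\in N_K$ by
averaging, and write $\sigma(x)=y/e_V$ as in Lemma~\ref{l:strict}. For
$\gamma\in\Aut(K)$ we have $y_\gamma=x$, so after enlarging $V$ we have
$y_{\gamma f}=y_f$ for all $V$-close $f$. By Lemma~\ref{l:mor}(i), the class
$s_L$ of $y_f$ in $\rho N_L$ depends only on $L\in U_V(K)$. Put $s_L=0$ for all
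other $L$. Then $s$ is locally constant by Lemma~\ref{l:strict}, and $s_K$ is
the given element.

\emph{Step 4: conclusion.} Let $\overline B$ be the stalk of $\Gamma\cB$ at $K$.
Choose one morphism $L\to K$ for each $L$ near $K$. By Lemma~\ref{l:mor}(i),
this identifies $\rho\cB_K$ with $\prod_{\Aut(K)}\overline B$, with the group
permuting the factors freely and transitively. A module over this ring with a
compatible group action is recovered from its invariants by extension of scalars
from $\overline B$, and conversely. By Step 3, the unit is therefore an
isomorphism on stalks over $X_G$, and the counit is an isomorphism after
applying $\rho$. By Step 1, both are isomorphisms.
\end{proof}

\section{Change of indexing}\label{s:suff}

\subsection{The categories attached to an indexing}

For a set $S$ of objects of $\Sigma$, let $M|_S$ agree with $M$ on $S$ and
vanish elsewhere, and put $T_SM=T(M|_S)$. If $M$ is continuous, $\sigma$ induces
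a natural continuous map $\sigma_S:M\to T_SM$.

Fix an indexing $\pi$, and write $p,q,\ldots$ for its fibres. A \emph{word} is a
non-empty finite sequence $w=(p_0,\ldots,p_s)$ of fibres, and we put
$T_w=T_{p_0}\cdots T_{p_s}$. The maps $\sigma_p$ make $w\mapsto T_wR$ a diagram
of continuous algebras, functorial for insertion of letters. This is the
construction of the Godement resolution.

\begin{defn}
(i) The diagram of rings $\RR_\pi$ is given by
$$\RR_\pi(w)=\Gamma T_wR=\prod_{K_0\in p_0}\cEi_{K_0}
\prod_{\substack{K_1\to K_0\\K_1\in p_1}}\cdots\ \cEi_{K_{s-1}}
\prod_{\substack{K_s\to K_{s-1}\\K_s\in p_s}}R(K_s\to K_0).$$
An $\RR_\pi$-module is \emph{qce} if all its structure maps become isomorphisms
after extension of scalars. We define $\Phi_\pi(M)(w)=\Gamma(T_wR\otimes M)$.

(ii) A \emph{$\pi$-cts-qce-module} is a family $M$ with maps
$\sigma_p:M\to T_pM$ satisfying three conditions. The map $\epsilon\sigma_p$ is
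the projection to $M|_p$. The composite $(T_p\sigma_q)\sigma_p$ equals
$\sigma_q$ followed by the map $T_qM\to T_pT_qM$ induced by $\delta$. Finally,
the maps \eqref{e:qce} are isomorphisms. The functor $\Psi_\pi$ replaces
$\sigma$ by the collection $(\sigma_p)$.
\end{defn}

By Theorem~\ref{t:aff}, $\Phi_\pi$ takes values in $qce$-modules, preserves
sums, and is symmetric monoidal. If $\pi$ has finitely many fibres then
$T=\prod_pT_p$, so $\Psi_\pi$ is an isomorphism of categories.

\begin{remark}
Repeated letters encode the component groups of the Weyl groups. For a torus
indexed by dimension, $\RR_\pi(w)$ is zero unless $w$ is weakly decreasing, and
repeating a letter has no effect. We then recover the punctured cube
$(dq)_!^e\RR_a^f$ of \cite[Section 10]{AGs}.
\end{remark}

\begin{lemma}\label{l:descr}
A $qce$-$\RR_\pi$-module is equivalent to a family $M$ together with continuous
structures on the $T_wR\otimes M$, making them quasi-coherent $T_wR$-modules and
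making the insertion maps continuous. Morphisms correspond to maps of families
which induce continuous maps for all $w$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:aff}, a $qce$-module is equivalent to a diagram of
quasi-coherent $T_wR$-modules $N(w)$ whose structure maps are extensions of
scalars. Fix $K$, lying in the fibre $p$. The counit gives ring maps
$(T_pT_wR)_K\to(T_wR)_K$ which are left inverse to insertion of $p$. They are
natural in $w$, even when the empty word is allowed. Put
$M_K=R_K\otimes_{(T_pR)_K}N(p)_K$. Then
$$N(w)_K\cong(T_wR)_K\otimes_{(T_pT_wR)_K}N(p,w)_K
\cong(T_wR)_K\otimes_{R_K}M_K,$$
naturally in $w$ and $N$. Conversely, this construction returns $M_K$ when
applied to the diagram $(T_wR)_K\otimes_{R_K}M_K$.
\end{proof}

\subsection{Recovering a module from the critical subgroups}

\begin{prop}\label{p:eq}
If $S$ contains all critical subgroups then, for every family $M$, the two
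insertion maps give an equalizer
$$M\lra T_SR\otimes M\rightrightarrows T_ST_SR\otimes M .$$
\end{prop}

\begin{proof}
Fix $K$ and put $Q=M_K$; tensor products in this proof are over $R_K$. By
passage to direct limits we may assume $Q$ is finitely generated, so that
tensoring with $Q$ commutes with products.

Write $H^*(BC_K)=R_K[t_1,\ldots,t_z]$, where $z=z(K)$. Let $D$ be the set of
homogeneous elements with non-zero restriction to $Z_K$, and put
$\widehat Q=D^{-1}Q[t]$. Each $v\in H_2(BZ_K)$ defines an $R_K$-linear
derivation $\partial_v$ with $\partial_vt_i=\langle t_i,v\rangle$. We need two
facts:
\begin{equation}\label{e:hat}
Q[t]\to\widehat Q\ \mbox{ is injective},\qquad
\{x\in\widehat Q\mid\partial_vx=0\mbox{ for all }v\}=Q .
\end{equation}
To see them, take $d\in D$ and choose a rational point $t_0$ with $d(t_0)$
outside the augmentation ideal $\mathfrak m$ of $R_K$. Since $Q$ is graded,
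$Q[t]$ embeds in $Q_{\mathfrak m}[[t-t_0]]$, where $d$ acts invertibly. This
proves the first fact. If $a/d$ has zero derivatives, then $a=dx$ with
$x\in Q_{\mathfrak m}$. Some coefficient of $d$ is a non-zero rational number,
so $x\in Q$. This proves the second. Since $H^*(BC_K)$ is polynomial over
$R(f)$, each $R(f)\otimes Q$ embeds in $\widehat Q$.

The component at a cotoral subgroup with finite centre shows that
$Q\to(T_SR)_K\otimes Q$ is injective. Now let $y/e_V$ lie in the equalizer, and
consider the elements $y_f/e_V(f)\in\widehat Q$. After enlarging $V$, the
equalizer condition says the following. For each $V$-cotoral $f:L\to K$ with
$L\in S$, there is a $V'$ such that $f$ and $fg$ give the same element whenever
$g$ is $V'$-cotoral with source in $S$. Taking $g$ to be an automorphism, we
obtain a function $\phi$ on the $V$-cotoral subgroups of $K$ whose classes lie
in $S$. On these subgroups,
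\begin{equation}\label{e:phi}
\phi(J)=\phi(L)\quad\mbox{if $J$ is cotoral in $L$, or sufficiently close to
$L$.}
\end{equation}
Also $\partial_v\phi(L)=0$ for $v\in H_2(BZ_L)$. It suffices to show that, after
enlarging $V$ again, $\phi$ is constant with value in $Q$.

First let $L$ be $V$-cotoral in $K$ with $z(L)=1$; we do not assume $L\in S$.
For large $V'$, choose $L'$ minimal among the $V'$-close subgroups of $L$ which
contain $Z_L$. By Lemma~\ref{l:adm}(i), $Z_{L'}=Z_L$ and $L'$ is critical. If
$J$ is a proper cotoral subgroup of $L$, then \eqref{e:phi} and
Lemma~\ref{l:adm}(iii) give
$$\phi(J)=\phi(J\cap L')=\phi(L')$$
for all large $V'$. Hence all proper cotoral subgroups of $L$ give the same
value, and this value is annihilated by $\partial_v$ for $v\in H_2(BZ_L)$.

Next let $K'$ be $V$-cotoral in $K$ and contain $Z_K$. Its cotoral subgroups
with finite centre are the kernels of $z$-tuples of independent characters. By
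the exchange property of bases, any two such tuples are connected by changing
one character at a time. At each change, the $z-1$ unchanged characters define a
subgroup $L$ with $z(L)=1$. By the last paragraph, all these cotoral subgroups
give the same value $x(K')$. Every circle in $Z_K$ occurs as $Z_L$ for a cotoral
$L\subseteq K'$, so $x(K')\in Q$ by \eqref{e:hat}.

Finally, fix a cotoral $J\subseteq K$ with finite centre. For $K'$ sufficiently
close to $K$ we have $x(K')=\phi(J\cap K')=\phi(J)=x(K)$. Enlarge $V$ so that
this holds for all the $K'$ above. Any $L$ in the domain of $\phi$ has a cotoral
subgroup with finite centre, and this subgroup is also cotoral in $LZ_K$. Hence
$\phi(L)=x(LZ_K)=x(K)$.
\end{proof}

\subsection{The equivalence}

\begin{thm}\label{t:suff}
If the critical subgroups lie in finitely many fibres of $\pi$, then $\Phi_\pi$
is an equivalence.
\end{thm}

\begin{proof}
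Let $S$ be the union of these fibres, and describe a $qce$-module by a family
$M$ as in Lemma~\ref{l:descr}. The modules $T_SR\otimes M$ and
$T_ST_SR\otimes M$ are finite products of modules $T_wR\otimes M$, so they are
continuous, as are the two maps between them. By Proposition~\ref{p:eq}, $M$
has a unique continuous structure for which $M\to T_SR\otimes M$ is continuous.

Repeating the argument with $S\cup p$ in place of $S$ gives the same structure,
by uniqueness. Hence $M\to T_pR\otimes M$ is continuous for every $p$. It
follows that the given structure on each $T_wR\otimes M$ is the tensor product
structure.

Let $f:L\to K$ be cotoral, with $L\in p$. Quasi-coherence of $T_pR\otimes M$
says that \eqref{e:qce} becomes an isomorphism after extension along
$R_L\to(T_pR)_L$. This ring map has the retraction $\epsilon$, so $M$ is $qce$.
Thus $\Phi_\pi$ is essentially surjective.

Each $M$ in $\cA(G)$ is a continuous submodule of $T_SR\otimes M$. A map of
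families is therefore continuous if it becomes so after tensoring with $T_SR$.
By Lemma~\ref{l:descr}, $\Phi_\pi$ is fully faithful.
\end{proof}

A $qce$-$\RR_\pi$-module $N$ has a cochain complex
$$\prod_pN(p)\stackrel{\partial}\lra\prod_{p,q}N(p,q)\lra\cdots,$$
and we use only its part of internal degree $0$. Its $0$-cocycles are the maps
$\RR_\pi\to N$. A $1$-cocycle $c$ defines an extension of $\RR_\pi$ by $N$: take
$\RR_\pi\oplus N$ and modify the gluing isomorphism over $(p,q)$ by
$1\mapsto1+c(p,q)$. This extension splits exactly when $c$ is a coboundary.

\begin{cor}\label{c:small}
In $\cA(G)$, a map $R\to\bigoplus_nQ_n$ has only finitely many non-zero
components. An extension of $R$ by $\bigoplus_nQ_n$ splits if its pushout along
each projection to $Q_n$ splits.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:suff} to the indexing with one fibre. The cochain complex
then commutes with sums, which proves the first statement. An extension of $R$
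splits as a sequence of families, so by Theorem~\ref{t:aff} it gives a short
exact sequence of cochain complexes. Lift $1$ to a $0$-cochain. Its coboundary
has only finitely many non-zero components, and by hypothesis each of these is
a coboundary. Finitely many corrections therefore make the lift a cocycle.
\end{proof}

\section{Indexings with too many fibres}\label{s:nec}

The two propositions of this section complete the proof of
Theorem~\ref{t:main}.

\subsection{The functor $\Phi_\pi$}

\begin{prop}
If $\Phi_\pi$ is an equivalence, then the critical subgroups lie in finitely
many fibres.
\end{prop}

\begin{proof}
Suppose first that there are isolated points $L_1,L_2,\ldots$ of $X_G$ in
distinct fibres. They have finite centre, and $T_pR\otimes Q^{L_n}=0$ unless
$L_n\in p$. The sum of the sections of Lemma~\ref{l:sky} is then a $0$-cocycle
of $\Phi_\pi(\bigoplus_nQ^{L_n})$ with infinitely many non-zero components. This
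contradicts Corollary~\ref{c:small}. So some finite union $S$ of fibres contains
all the isolated points. A minimal subgroup in an open set is isolated, so $S$
is dense.

Now suppose there are critical subgroups $L_1,L_2,\ldots$ in distinct fibres
outside $S$. Write $Q_n=Q^{L_n}$, with section $u_n$. Since $L_n$ is not
isolated, it has a strictly decreasing basis of open and closed neighbourhoods.
Assigning $0$ and $1$ alternately to their successive differences gives a
function $\chi_n:X_G\to\{0,1\}$ which is locally constant away from $L_n$, and
which takes both values on $S$ in every neighbourhood of $L_n$. We view $\chi_n$
as a $0$-cochain of $\RR_\pi$, and put $a_n=\chi_nu_n$.

We claim that $(\partial a_n)(p,q)=0$ unless $L_n\in p$. The component of
$(\partial\chi_n)(p,q)$ at $J\in p$ is the class of $\chi_n-\chi_n(J)$ in
$(T_qR)_J$. This vanishes if $J\neq L_n$ has finite centre, because $V$-cotoral
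morphisms into $J$ are then $V$-close. On the other hand, suppose
$(Q_n)_H\neq0$, so that $H$ is cotoral in the critical subgroup $L_n$. For large
$V$, every $V$-cotoral subgroup of $H$ either has finite centre or is $L_n$
itself. Hence the section $(\partial a_n)(p,q)$ of $T_pT_qR\otimes Q_n$ vanishes
at every $H$ when $L_n\notin p$, as claimed.

It follows that $c=\sum_n\partial a_n$ is a $1$-cocycle of
$\bigoplus_n\Phi_\pi Q_n$, each of whose components is a coboundary. By
Corollary~\ref{c:small}, $c=\partial b$ for some $0$-cochain $b$ of the sum. As
$S$ contains finitely many fibres, there is an $n$ with $b_n(p)=0$ for all
$p\subseteq S$. The cocycle $a_n-b_n$ comes from a section $s$ of $Q_n$, so
$$\chi_n\otimes u_n=1\otimes s\quad\mbox{in }(T_SR\otimes Q_n)_{L_n}.$$
Take components at close morphisms $f:J\to L_n$ with $J\in S$. Since $R(f)$ is
polynomial over $R_{L_n}$, we find $\chi_n(J)(u_n)_{L_n}=s_{L_n}$ for all
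$J\in S$ near $L_n$. Both values of $\chi_n$ occur, so $(u_n)_{L_n}=0$. This is
a contradiction.
\end{proof}

\subsection{The functor $\Psi_\pi$}

\begin{prop}
If $\pi$ has infinitely many fibres, then $\Psi_\pi$ is not an equivalence.
\end{prop}

\begin{proof}
For a set $Y$ of objects with finite centre, put $Q^Y=\bigoplus_{F\in Y}Q^F$.
Suppose there is an infinite such $Y$ meeting each fibre at most once. The map
$R\to Q^Y$ given by augmentation at every point of $Y$ commutes with each
$\sigma_p$. It is not continuous, by Corollary~\ref{c:small}, so $\Psi_\pi$ is
not full.

Otherwise, the subgroups with finite centre lie in finitely many fibres. Choose
$L_n$ in distinct other fibres, converging to some $K$ different from all the
$L_n$. Each $L_n$ has infinite centre, and so does $K$, by
Lemma~\ref{l:adm}(i). Each $L_n$ is a limit of subgroups with finite centre.
Taking a tail of such a sequence for each $n$, we obtain a set $Y$ whose
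accumulation points are exactly $K$ and the $L_n$. By Lemma~\ref{l:triv},
$TQ^Y=T^hQ^Y$. Let $t\in(TQ^Y)_K$ be the germ of the constant function $1$ on
$Y$.

Let $M=R\oplus Q^Y$, with its direct sum structure $\sigma$. Let $\tau:M\to TM$
send $1\in R_K$ to $t$ and vanish at all other objects, and put
$\sigma'=\sigma+\tau$. The components of $t$ at cotoral morphisms are zero, so
$\sigma'$ is counital and $qce$. By Lemma~\ref{l:triv}, $T\tau$ vanishes away
from $K$, so $\sigma'$ is coassociative there. At $K$ the defect is
$$\delta\sigma'(1)-(T\sigma')\sigma'(1)=\delta t-(T\tau)\sigma(1)-(T\sigma)t .$$
The component of $\delta t$ at a close morphism $L\to K$ is the germ at $L$ of
the constant function on $Y$. The second term cancels the components with $L=K$,
and the third cancels those with $L\in Y$. Only the components at the $L_n$
remain. Each fibre contains at most one $L_n$, so the defect vanishes in each
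$(T_pT_qM)_K$. Thus the maps $\sigma'_p$ make $M$ a $\pi$-cts-$qce$-module.

Suppose they came from a continuous structure $\sigma''$. Let $\kappa$ be
$\sigma''$ followed by the projection $TM\to TQ^Y$. It is continuous for
$\sigma''$. It is also determined by the $\sigma'_p$, since $Y$ meets only
finitely many fibres. Hence $\kappa(1)=t$ at $K$, and $\kappa=0$ at each $L_n$.
It follows that $\delta t=(T\kappa)\sigma''(1)$ has zero components at $L_n$ for
large $n$. This is false, because $L_n$ is an accumulation point of $Y$. So
$\Psi_\pi$ is not essentially surjective.
\end{proof}

\section{Applications to the models for a torus}\label{s:tori}

Let $G$ be a torus of rank $r$. In this section $K$ and $L$ denote connected
subgroups, $H$ and $J$ arbitrary subgroups, and $F$ a finite subgroup. We write
$J\leq H$ for the cotoral order.

\subsection{Uniform modules}\label{ss:uniform}

For $K\supseteq L$ put
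$$\cO_L=\prod_{J^e=L}H^*(BG/J),\qquad
e_V(K,L)=\bigl(e(V^J/V^{JK})\bigr)_J\in\cO_L,$$
and let $\cEi_K$ denote inversion of these elements. Under inflation we have
$e_V(K,1)=e_V(K,L)e_V(L,1)$. An object $N$ of $\cA_c^p(G)$ consists of
$\cO_L$-modules $N(L)$ with transitive maps $\beta:N(K)\to\cEi_KN(L)$ which
induce isomorphisms
$$\cEi_K\cO_L\otimes_{\cO_K}N(K)\cong\cEi_KN(L).$$
The unit object is $\cO$. The equivalence $\cA_c^p(G)\simeq\cA_c^f(G)$ is
\cite[Lemma 3.4]{AGs}.

By \cite[Corollary 7.16]{AGs}, $\cA_d^f(G)$ is equivalent to the category of
such $N$ equipped with a \emph{$d$-structure}, and the comparison functor
forgets this structure. A $d$-structure is a transitive system of lifts
$$N(K)\lra\cEi_K\prod_{L\subset K,\ \dim L=m}N(L)$$
of the maps $\beta$. Here one inverts the elements $(e_V(K,L))_L$, so a single
$V$ must serve for all $L$. Transitivity is the commutativity needed to obtain a
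module over the punctured cube. For the flag of dimensions $(\dim K>m>0)$, it
says that the following square commutes:
\begin{equation}\label{e:square}
\begin{array}{ccc}
N(K)&\lra&\cEi_K\prod_LN(L)\\
\downarrow&&\downarrow\\
\cEi_KN(1)&\lra&\cEi_K\prod_L\cEi_LN(1).
\end{array}
\end{equation}
The bottom map sends $x_1/e_V(K,1)$ to the fraction with numerators
$x_1/e_V(L,1)$ and denominators $e_V(K,L)$.

\begin{defn}\label{d:uniform}
An element $x\in N(K)$ is \emph{uniform} if we can write
$\beta(x)=x_1/e_V(K,1)$, with $x_1\in N(1)$, in such a way that
$$x_1/e_V(L,1)\in\beta N(L)\subseteq\cEi_LN(1)\quad
\mbox{for every connected }L\subseteq K .$$
The module $N$ is \emph{uniform} if all elements of all the $N(K)$ are uniform.
\end{defn}

The condition persists when $V$ is enlarged, so the uniform elements form a
submodule of $N(K)$. Clearing denominators shows that $x$ is uniform if and only
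if, for each $m$, its image in the bottom right corner of \eqref{e:square} comes
from the top right corner. In particular, a module with a $d$-structure is
uniform. If $r\leq1$ then every module is uniform, since only $L=1$ and $L=K$
occur.

\subsection{A module which is not uniform}\label{ss:counter}

Let $r\geq2$, and let $A$ run through the circle subgroups of $G$. Define an
object $N_A$ by
$$N_A(A)=\Q,\qquad N_A(1)=\cEi_A\cO_1\otimes_{\cO_A}\Q
=\cEi_A\prod_{F\subset A}H^*(BA/F),$$
with all other values zero. Here $\cO_A$ acts on $\Q$ through the augmentation
of its factor $H^*(BG/A)$. If $K\not\subseteq A$, some character is trivial on
$A$ and not on $K$, and its Euler class annihilates $N_A$. Hence
$\cEi_KN_A(L)=0$ for such $K$, and $N_A$ lies in $\cA_c^p(G)$.

Let $t_A\in N_A(1)$ be the idempotent of the factor $F=1$. It is not a rational
scalar, since its component in $\cEi_AH^*(BA/F)\neq0$ is $1$ for $F=1$ and $0$
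otherwise.

Form $E$ from $\cO\oplus\bigoplus_AN_A$ by changing the structure map for each
pair $A\supset1$ to
$$\beta:\cO_A\oplus\Q\lra\cEi_A\cO_1\oplus N_A(1),\qquad
(a,b)\longmapsto(a,\,at_A+b).$$
This is the original map followed by an automorphism of the target, so it still
induces an isomorphism on extending scalars. Transitivity for
$K\supset A\supset1$ still holds, because $t_A$ is zero in $\cEi_KE(1)$. Thus we
have an extension in $\cA_c^p(G)$:
\begin{equation}\label{e:ext}
0\lra\bigoplus_AN_A\lra E\lra\cO\lra0 .
\end{equation}

\begin{prop}\label{p:counter}
The module $E$ is not uniform. The extension \eqref{e:ext} does not split,
although its pushout to each $N_A$ does.
\end{prop}

\begin{proof}
Suppose $1\in E(G)=\Q$ is uniform, with witnesses $V$ and $x_1$. Euler classes
are not zero divisors in $\cO_1$, so $x_1=(e_V(G,1),(b_A)_A)$, where only
finitely many $b_A$ are non-zero. Since $r\geq2$, infinitely many circles
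satisfy $V^A=V^G$. Choose one of them with $b_A=0$. Then $e_V(A,1)=e_V(G,1)$,
and so $x_1/e_V(A,1)=(1,0)$. If this equals $\beta(a,b)$, then $a=1$ and
$t_A=-b\in\Q$, which is a contradiction.

A splitting of \eqref{e:ext} would show that $1$ is uniform, with $V=0$. The
pushout to $N_A$ is split by sending $1\in\cO_1$ to $(1,t_A)$, and sending
$1\in\cO_L$ to $(1,0)$ for $L\neq1$.
\end{proof}

\begin{remark}
Lemma 7.9 of \cite{AGs} asserts that a bottom element in the poset provides a
canonical $\pi$-structure, and this is used in the proof of Corollary 10.3
there. The module $E$ shows that the lifts cannot always be chosen transitively.
\end{remark}

\subsection{The corrected comparison}

\begin{prop}\label{p:c}
There is a fully faithful, unit-preserving functor $\cA(G)\to\cA_c^p(G)$ whose
essential image consists of the uniform modules. Moreover,
$\beta:N(L)\to\cEi_LN(1)$ is injective for every $N$ in $\cA_c^p(G)$.
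\end{prop}

\begin{proof}
Write $T_L$ for $T_S$, where $S$ is the set of subgroups with identity component
$L$. For $K\supseteq L$, let $\cB(K,L)$ be the quotient of $T_LR$ with values
$$\cB(K,L)_H=\cEi_H\prod_{J\leq H,\ J^e=L}R_J\quad\mbox{for }H\supseteq K,$$
and zero elsewhere. It is continuous, because $(TM)_H$ involves only subgroups
of $H$. Inflation is also continuous, since $\delta$ restricts a fraction to the
subgroups below a given one. We obtain a diagram of continuous algebras on pairs
of connected subgroups, and comparing values gives
$\cB(K,L)=T_KR\otimes_{\cO_K}\cEi_K\cO_L$.

By Theorem~\ref{t:aff}, an object $N$ of $\cA_c^p(G)$ is equivalent to a diagram
of quasi-coherent $\cB(K,L)$-modules whose structure maps are extensions of
scalars. At a fixed $H$, the ring $\cB(K,L)_H$ is independent of
$K\subseteq H^e$, and as $L$ varies there is an initial term $R_H$, at $L=H^e$.
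Hence $N$ is equivalent to a family $M$ with compatible quasi-coherent
continuous structures on the modules $\cB(K,L)\otimes M$. Here $M_H$ is the
idempotent piece of $N(H^e)$ at $H$, and
$$\cEi_KN(L)=\Gamma(\cB(K,L)\otimes M).$$
In particular, an object $M$ of $\cA(G)$ gives an object $N$.

Taking components embeds $(\cB(K,L)\otimes M)_H$ in a product of copies of
$\widehat{M_H}$, indexed by the $J\leq H$ with $J^e=L$. This follows from
\eqref{e:hat} when $M_H$ is finitely generated, and in general because
$Q\mapsto\widehat Q$ preserves injections. Every such $J$ has the form $FL$ with
$F\leq H$. Consequently the maps
\begin{equation}\label{e:inj}
\begin{gathered}
M\lra T_1R\otimes M,\qquad T_LR\otimes M\lra\cB(L,1)\otimes M,\\
\cEi_LN(1)\lra\prod_F\cEi_LM_F
\end{gathered}
\end{equation}
are injective. The second shows that $\beta$ is injective. As in
Theorem~\ref{t:suff}, the first shows that our functor is fully faithful. The
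same argument shows that $N$ is in its essential image exactly when $M$ is a
continuous submodule of $T_1R\otimes M$: the second injection then makes each
$M\to T_LR\otimes M$ continuous.

Suppose $N$ is uniform. Let $x\in M_H\subseteq N(H^e)$, and choose $x_1$ and $V$
as in Definition~\ref{d:uniform}. The element $x_1$ is a section of
$T_1R\otimes M$. The structure map of this module therefore sends
$x=x_1/e_V(H^e,1)$ to
$$\bigl(x_1/e_V(J^e,1)\bigr)_{J\leq H}\big/e_V .$$
By uniformity, the numerator at $J$ lies in $M_J$. Thus $M$ is a continuous
submodule.

Conversely, suppose $N$ comes from $M$ in $\cA(G)$. Take $x\in M_H$ and write
$\sigma(x)=(y_J)_{J\leq H}/e_V$ as in Lemma~\ref{l:strict}. Put $y_J=0$ outside
the open and closed set $\{J\mid J\leq H\}$. For each $L\subseteq H^e$, the
elements $1\otimes y_J$ are locally constant in the sense of Step 2 of the proof
of Theorem~\ref{t:aff}, and their degrees are locally constant too. They define
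an element $y^L\in\Gamma(T_LR\otimes M)=N(L)$. We have
$$\beta(y^L)=y^1/e_V(L,1).$$
Indeed, by \eqref{e:inj} this may be checked at each $F$, where it is the
equation of Lemma~\ref{l:strict} for $F\leq FL$. Hence $y^K$ is uniform for
every $K\subseteq H^e$. By Step 3 of the same proof, as $x$ varies the elements
$y^K$ generate the stalk of $N(K)$ at $H\in X_G$, and the stalks at
$H\not\supseteq K$ are zero. So the submodule of uniform elements is all of
$N(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:torus}]
Since $\beta$ is injective, so is the right hand vertical map in
\eqref{e:square}. A uniform module therefore has unique lifts making these
squares commute, and every morphism preserves them. They are transitive for all
flags of dimensions, since after a further application of $\beta$ both
composites become the diagonal map from $\cEi_KN(1)$. Thus $\cA_d^f(G)$ is
equivalent to the full subcategory of uniform modules. With
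Proposition~\ref{p:c}, this proves (1).

Part (2) follows from Subsection~\ref{ss:uniform} and
Proposition~\ref{p:counter}. For (3), a unit-preserving equivalence would carry
\eqref{e:ext} to an extension in $\cA(G)$ contradicting
Corollary~\ref{c:small}. Finally, the connecting map of \eqref{e:ext} in the
derived category is a non-zero map from $\cO$ to a direct sum, all of whose
components are zero. So $\cO$ is not small.
\end{proof}

\begin{remark}\label{r:a}
The category $\cA_a^p(G)$ is defined using \cite[Definition 9.2]{AGs}, which
requires every element of $\prod_{H^e=K}M_H$ to have a common denominator at the
finite subgroups. This is too strong in rank $\geq2$. For example, take
$G=U(1)^2$ and $K=U(1)\times1$, let $\alpha$ be the first projection, and let
$M=\bigoplus_nh(S^{n\alpha})$. At $H_n=U(1)\times\mathbb Z/n$, let $x_n$ be the
characteristic function of one of the two fixed points of $S^{n\alpha}$. Its
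image at $1\times\mathbb Z/n$ is a Thom class divided by $c_1(\alpha)^n$, so the
sequence $(x_n)$ has no common denominator. The object of $\cA_c^p(G)$
corresponding to $M$ therefore does not give an object of $\cA_a^p(G)$. By
Theorem~\ref{t:torus}, the model on all subgroups which matches $\cA_d^f(G)$ is
$\cA(G)$, in which one denominator serves for all subgroups below a fixed
subgroup.
\end{remark}

\end{document}
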